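# A short proof of the partition theorem for coded Kalman filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Kostina, Hassibi and Sabag proved that a linear feedback code can track an unstable Gauss–Markov source over a MIMO Gaussian channel whenever the unstable modes can be partitioned among the subchannels within their capacities. They also proved the converse when the source or the channel is scalar. We prove both statements without Riccati equations, Lyapunov equations or majorization. The code is one formula: an all-pass filter cancels the poles of the source, and feedback makes the channel noise pass through the same filter. Parseval's identity bounds the power, and polynomial interpolation gives the decoder. One determinant inequality proves both converses, including for time-varying codes.

## 1. The theorem

We use the model of [1]. For $t\ge0$,
$$S_{t+1}=AS_t+W_t\in\mathbb R^k,\qquad Y_t=HX_t+Z_t\in\mathbb R^n .$$
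The vectors $S_0,W_t\sim\mathcal N(0,Q)$ and $Z_t\sim\mathcal N(0,I)$ are all independent, and $Q\succ0$. The real matrix $A$ has distinct, possibly complex, eigenvalues $\lambda_1,\dots,\lambda_k$ with $|\lambda_j|>1$. The channel matrix is $H=\operatorname{diag}(h_1,\dots,h_n)$ with $h_1\ge\dots\ge h_n>0$. A general MIMO Gaussian channel takes this form after whitening, a singular value decomposition and deletion of zero-gain subchannels.

Write $Y^t=(Y_0,\dots,Y_t)$. A *linear code* forms $X_t$ as a linear function of $(S^t,Y^{t-1})$, which may depend on $t$, plus an optional independent Gaussian vector. Its decoder forms $\hat S_t$ from $Y^t$. The code has *power $p$ and finite error* if
$$\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb E|X_t|^2\le p,\qquad \limsup_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb E|S_t-\hat S_t|^2<\infty .$$

The *partition condition* asks for a partition $\mathcal S_1,\dots,\mathcal S_n$ of $\{1,\dots,k\}$, with empty parts allowed, and powers $\pi_i\ge0$ with $\sum_i\pi_i=p$, such that $\sum_{j\in\mathcal S_i}\log|\lambda_j|<\frac12\log(1+h_i^2\pi_i)$ for every $i$. Equivalently,
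$$\mu_i^2-1<h_i^2\pi_i,\qquad\text{where }\ \mu_i=\prod_{j\in\mathcal S_i}|\lambda_j|. \tag{1}$$

**Theorem** ([1, Theorems 1 and 3]).

**(a)** *If the partition condition holds, there is a time-invariant linear code with $\mathbb E X_{i,t}^2\le\pi_i$ for all $i,t$ and $\sup_t\mathbb E|S_t-\hat S_t|^2<\infty$. The encoder can be taken in the coded Kalman form $X_t=G\,(S_t-\mathbb E[S_t\mid Y^{t-1}])$ with a constant matrix $G$.*

**(b)** *If $n=1$ or $k=1$, and some linear code has power $p$ and finite error, then the partition condition holds.*

## 2. Previous work and what is new

**Known proofs.**

- The proof in [1] extends [2]. It reduces linear encoders to innovation encoders and passes to an algebraic Riccati equation by Kalman convergence theory. A Schur complement turns this into a Lyapunov equation, which is split by subchannel. Positivity is then decided with a second Lyapunov equation. The two cases of (b) need separate arguments, and the case $k=1$ also uses Ruhe's trace inequality. Time invariance is assumed throughout.
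- Zaidi, Yüksel, Oechtering and Skoglund [3] give a sufficient condition of majorization type, using a time-varying code.
- The strongest result for time-invariant codes is due to Jin, Li, Hara and Chen [4]. They characterize the feasible powers exactly by two coupled majorization inequalities, and this implies the time-invariant version of the theorem. Their tools include the Schur–Horn theorem and the real form of the Weyl–Horn theorem. We do not reprove their more general characterization.

**What is new.** The contribution is the proof.

1. Part (a) is proved by writing down an encoder and a decoder and checking them with Parseval's identity and interpolation (Section 3). No matrix equation is solved, and no convergence or inverse eigenvalue theorem is used. The proof also covers complex eigenvalues, even when the partition separates a conjugate pair. The proof in [1] takes $A$ real and diagonal.
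2. Both cases of (b) follow from one argument, applied directly to an arbitrary linear code (Section 4).

Sections 3 and 4 are the whole proof. Section 5 treats the related statements of [1]: the extension to Jordan blocks, and a general converse that is conditional on a conjecture. We refute that conjecture by an explicit example.

**Credit for the ingredients.** Writing a feedback input as a signal plus filtered past noise is due to Cover and Pombra [5]. All-pass filters and the threshold $\prod_j|\lambda_j|^2-1$ appear for scalar channels in Elia [6], Braslavsky, Middleton and Freudenberg [7], and Kim [8]. A Blaschke product cancels unstable source poles in [9]. The matrix factors in (5) are the classical Blaschke–Potapov factors. Section 4 is a Gaussian form of the entropy-growth argument of [10, 11], combined with a rank-one observation. No result of these papers is assumed.

## 3. Proof of (a)

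Identify a sequence $(x_t)_{t\ge0}$ with the formal series $\sum_t x_tz^t$. Multiplication by a power series is then a causal time-invariant filter. Call a random sequence *bounded* if $\sup_t\mathbb E|x_t|^2<\infty$. Call a rational function, or a matrix of them, *stable* if it has no pole in $|z|\le1$. A stable filter has absolutely summable coefficients, so it maps bounded sequences to bounded sequences.

Expand $S_t=\sum_j s_{j,t}r_j$ in eigenvectors $r_j$ of $A$, taken real for real eigenvalues and conjugate for conjugate ones. The source equation shows that $(1-\lambda_jz)s_j$ is bounded. If $f$ is stable, so is $(f(z)-f(1/\lambda_j))/(1-\lambda_jz)$. Hence
$$f(z)\,s_j=f(1/\lambda_j)\,s_j+\text{bounded}. \tag{2}$$

**The filter.** We use a stable $n\times n$ filter $B$ with real coefficients such that:

- **(F1)** $B(0)=I$;
- **(F2)** row $i$ of $B(z)$ has Euclidean norm $\mu_i$ whenever $|z|=1$;
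- **(F3)** for each $j$ there is a unit vector $c_j$ with $B(1/\lambda_j)c_j=0$.

If the partition separates no conjugate pair, in particular if the eigenvalues are real, take
$$B=\operatorname{diag}(B_1,\dots,B_n),\qquad B_i(z)=\prod_{j\in\mathcal S_i}\beta_j(z),\qquad \beta_j(z)=\frac{1-\lambda_jz}{1-z/\bar\lambda_j}.$$
We have $\beta_j(0)=1$ and $\beta_j(1/\lambda_j)=0$. On the unit circle $|1-\lambda_jz|=|\bar\lambda_j-z|$, so $|\beta_j|=|\lambda_j|$ there. This gives (F1)–(F3), with $c_j$ the coordinate vector $e_i$ for $j\in\mathcal S_i$. Separated pairs are handled at the end of this section.

**The code.** Put $u=\sum_jc_js_j$. Since $B$ is real, we may take the $c_j$ real for real eigenvalues and conjugate for conjugate ones. Then $u_t=CS_t$ for a real matrix $C$. For a small $\varepsilon>0$, transmit $X$ given by
$$\boxed{\,HX=\varepsilon Bu+(B-I)Z\,}. \tag{3}$$
By (F1), $X_t$ involves only the past noise samples $Z_\tau=Y_\tau-HX_\tau$, $\tau<t$, which the encoder knows by feedback. So (3) is a time-invariant linear encoder.

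The channel output is $Y=B(\varepsilon u+Z)$. By (F1) again, $B$ is invertible as a formal power series, so the receiver can causally compute
$$V:=B^{-1}Y=\varepsilon u+Z. \tag{4}$$
This is an exact identity between finite sums and does not require $B^{-1}$ to be stable.

**Power.** By (2) and (F3), $Bu=\sum_jB(z)c_js_j$ is bounded. By Parseval's identity and (F2), the squares of all coefficients in row $i$ of $B$ sum to $\mu_i^2$. The constant term contributes $1$, so coordinate $i$ of $(B-I)Z$ has variance at most $\mu_i^2-1$. The two terms of (3) are independent and centered. Therefore, uniformly in $t$,
$$h_i^2\,\mathbb EX_{i,t}^2\le\mu_i^2-1+O(\varepsilon^2).$$
By (1), we can fix $\varepsilon>0$ so that this is at most $h_i^2\pi_i$ for every $i$.

**Error.** Let $\ell_j$ be a polynomial that equals $1$ at $1/\lambda_j$ and vanishes at $0$ and at every other $1/\lambda_l$. By (4) and (2),
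$$\hat s_j:=\varepsilon^{-1}\ell_j(z)\,c_j^*V=s_j+\text{bounded}.$$
So $\hat S=\operatorname{Re}\sum_j\hat s_jr_j$ has bounded error, and the required code exists. Since $\ell_j(0)=0$, the estimate $\hat S_t$ uses only $V^{t-1}$.

**Kalman form.** Put $G=\varepsilon H^{-1}C$, so that $V_t=HGS_t+Z_t$. Equation (3) reads $X=GS+H^{-1}(B-I)V$. Thus $X_t$ is $GS_t$ minus a function of $V^{t-1}$. Conditional expectation minimizes mean-square error, so the input
$$X'_t=G\,(S_t-\mathbb E[S_t\mid V^{t-1}])$$
uses no more power on any subchannel. Its outputs are $Y'_t=V_t-HG\,\mathbb E[S_t\mid V^{t-1}]$, so $Y'$ and $V$ determine each other causally. Hence $\mathbb E[S_t\mid V^{t-1}]=\mathbb E[S_t\mid Y'^{\,t-1}]$, and this estimate is at least as good as $\hat S_t$.

**The filter for separated conjugate pairs.** For unit vectors $v_j\in\mathbb C^n$, put
$$\Theta_j=I+\Big(\frac{\beta_j}{|\lambda_j|}-1\Big)v_jv_j^*,\qquad \Theta=\Theta_1\cdots\Theta_k,\qquad B=\Theta(0)^{-1}\Theta. \tag{5}$$
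Each $\Theta_j$ is stable, invertible at $0$, singular at $1/\lambda_j$, and unitary on the unit circle. So $B$ satisfies (F1) and (F3), and on the circle it has the same row norms as $\Theta(0)^{-1}$.

Number the eigenvalues so that conjugates are adjacent. For $j\in\mathcal S_i$ take $v_j=e_i$, except that a pair separated between $\mathcal S_i$ and $\mathcal S_l$ gets the orthonormal vectors $(e_i\pm\sqrt{-1}\,e_l)/\sqrt2$. The two factors of any conjugate pair commute and have conjugate coefficients, so $B$ is real. At $z=0$, the factors of a separated pair $\lambda,\bar\lambda$ together multiply $\operatorname{span}(e_i,e_l)$ by $1/|\lambda|$ and fix its orthogonal complement. Hence $\Theta(0)^{-1}=\operatorname{diag}(\mu_1,\dots,\mu_n)$, which gives (F2). ∎

## 4. Proof of (b)

It suffices to show that $(\det A)^2<1+h_1^2p$. We can then assign every mode to subchannel 1 and give any other subchannels a sufficiently small positive power.

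Under a linear code the source, inputs and outputs are jointly Gaussian, so conditional covariances are deterministic. Put
$$P_t=\operatorname{Cov}(S_t\mid Y^{t-1}),\quad \Sigma_t=\operatorname{Cov}(S_t\mid Y^t),\quad p_t=\mathbb E|X_t|^2,\quad d_t=\operatorname{tr}\Sigma_t.$$
Then $P_0=Q$ and $P_{t+1}=A\Sigma_tA^T+Q\succ0$. No decoder has error below $d_t$ at time $t$, so $\limsup_T\frac1T\sum_{t=1}^Td_t\le D$ for some $0<D<\infty$.

The coefficient of $Y_t$ in $\mathbb E[S_t\mid Y^t]$ is a $k\times n$ matrix, so it has rank at most one. This is the only use of the hypothesis $\min(n,k)=1$. It follows that $\Sigma_t=\operatorname{Cov}(S_t\mid Y^{t-1},y)$, where $y=v^TY_t$ for some unit vector $v$ depending on $t$. Computing the determinant of $\operatorname{Cov}((S_t,y)\mid Y^{t-1})$ in two ways gives
$$\det P_t\cdot\operatorname{Var}(y\mid Y^{t-1},S_t)=\det\Sigma_t\cdot\operatorname{Var}(y\mid Y^{t-1}).$$
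Now $y=v^THX_t+v^TZ_t$, and $v^TZ_t$ is standard normal and independent of $(S_t,X_t,Y^{t-1})$. So the variance on the left is at least $1$, and the one on the right is at most $1+h_1^2p_t$. Thus
$$\det P_t\le(1+h_1^2p_t)\det\Sigma_t. \tag{6}$$

In particular $d_t>0$. Fix $q>0$ with $Q\succeq qAA^T$. Since $\Sigma_t\preceq d_tI$, we have $P_{t+1}\succeq(1+q/d_t)A\Sigma_tA^T$. With (6), this yields
$$\log\frac{\det P_{t+1}}{\det P_t}\ \ge\ \log(\det A)^2+k\log\Big(1+\frac q{d_t}\Big)-\log(1+h_1^2p_t).$$

Average over $1\le t\le T$. The left side telescopes, and its average has limit superior at most $0$, because $d_T=O(T)$ gives $\det P_{T+1}=O(T^k)$. The right side is convex and decreasing in $(d_t,p_t)$. Jensen's inequality and $T\to\infty$ therefore give
$$(\det A)^2\,(1+q/D)^k\le1+h_1^2p .$$
Since $q/D>0$, the strict inequality follows. ∎

## 5. Related statements in [1]

Nothing in this section is needed for the theorem.

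### 5.1 The steady-state formulation

In [1] the steady-state gain is written $\tilde\Gamma P^{-1}$, where $P$ solves a Riccati equation. Our Kalman form supplies such a pair. Its prediction covariances are bounded, and they are the iterates from $P_0=Q$ of the monotone map
$$P\mapsto A(P^{-1}+G^TH^2G)^{-1}A^T+Q.$$
Since $P_1\succeq P_0$, they increase to a fixed point $P$, which is stabilizing because $Q\succ0$. With $\tilde\Gamma=GP$, this is the Riccati equation of [1], and $\operatorname{tr}(\tilde\Gamma P^{-1}\tilde\Gamma^T)\le p$.

### 5.2 Repeated eigenvalues

Appendix C of [1] discusses Jordan blocks. Section 4 never used distinctness, so only (a) needs attention. Eigenvalues are now counted with multiplicity.

**Constant gain.** Suppose $A=\bigoplus_iA_i$, where the real block $A_i$ carries the eigenvalues in $\mathcal S_i$ and has one Jordan block per eigenvalue. The identity
$$z^mI-A^{-m}=-\Big(\sum_{l=1}^mz^{m-l}A^{-l}\Big)(I-zA)$$
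and $\sum_l\|A^{-l}\|<\infty$ show that $z^mS-A^{-m}S$ is bounded uniformly in $m$. So for scalar stable $f$, (2) becomes $f(z)S=f(A^{-1})S+\text{bounded}$.

Let $S^{(i)}$ be block $i$ of the state, and take $u_i=g_iS^{(i)}$ with $g_i$ a cyclic row vector for $A_i$. By Cayley–Hamilton $B_i(A_i^{-1})=0$, so $B_iu_i$ is bounded. The rows $g_iA_i^{-m}$, $1\le m\le\dim A_i$, form a basis, so the delayed signals $z^mu_i$ determine $S^{(i)}$ linearly up to bounded error. The rest of Section 3 is unchanged.

Some restriction on the blocks is unavoidable for a constant gain. If $A=2I_2$ and $n=1$, choose a row $g\ne0$ with $gQG^T=0$. Then $gS$ is independent of all outputs and has exponentially growing variance.

**Arbitrary Jordan structure.** A time-varying linear code needs no restriction. Rescaling the real Jordan form gives $A=\Lambda+N$ with $\|N\|\le\eta$ for any chosen $\eta>0$. Here $\Lambda=\bigoplus_\rho\rho O_\rho$ does not depend on $\eta$, the $\rho$ are the distinct moduli, and each $O_\rho$ is orthogonal.

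Replace each $O_\rho$ by an orthogonal matrix with distinct eigenvalues, obtaining $\Lambda'$. Then $\Lambda'$ satisfies (1), and $R_t=\Lambda'^{\,t}\Lambda^{-t}$ is orthogonal. Define
$$K_0=0,\quad K_{t+1}=\Lambda K_t+N\hat S_t,\quad S'_t=R_t(S_t-K_t),\quad \hat S_t=K_t+R_t^T\hat S'_t,$$
where $\hat S'$ comes from applying the code (3) for $\Lambda'$ to $S'$. Both ends know $K_t$, and
$$S'_{t+1}=\Lambda'S'_t+R_{t+1}\big(W_t+N(S_t-\hat S_t)\big).$$

Let $w=(\operatorname{tr}Q)^{1/2}$ in these coordinates, and let $E_T$ be the largest root-mean-square error up to time $T$. The boundedness estimates in Section 3 use only the triangle inequality. For $t\le T$ they give
$$E_T\le\kappa(\varepsilon^{-1}+w+\eta E_T),\qquad \|(Bu)_t\|_{L^2}\le\kappa(w+\eta E_T),$$
with $\kappa$ independent of $\varepsilon,\eta,T$. If $\kappa\eta\le\frac12$, then $E_T\le2\kappa(\varepsilon^{-1}+w)$ for all $T$. The triangle inequality in (3) now gives
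$$h_i\|X_{i,t}\|_{L^2}\le\sqrt{\mu_i^2-1}+\kappa\varepsilon w+2\kappa^2\eta(1+\varepsilon w).$$
Choosing first $\eta$ and then $\varepsilon$ small meets the power constraints.

### 5.3 The conditional converse

Theorem 2 of [1] says that the partition condition is necessary for time-invariant codes for all $n,k$, *provided* Conjecture 1 of [1] holds. The characterization in [4] already implies that the condition is not necessary in general. We check directly that both the conclusion and the conjecture fail, so the conditional theorem holds only vacuously.

Take $A=\operatorname{diag}(3,-3,4)$ and $H=I_2$.

**A code that beats every partition.** The best partition groups $3$ with $-3$ and needs $p>80+15=95$. In (5), choose instead
$$v_1=(1,1)^T/\sqrt2,\qquad v_2=e_1,\qquad v_3=(1,-3)^T/\sqrt{10}.$$
Then
$$\Theta(0)^{-1}=(I+3v_3v_3^T)\begin{pmatrix}6&3\\1&2\end{pmatrix},$$
whose squared row norms sum to $50+15\cdot\frac{18}{10}=77$. Section 3, with these row norms in place of the $\mu_i$, gives a time-invariant code with finite error for every $p>75$.

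**The conjecture.** For $H=I$, let $J$ solve
$$J=A^{-1}JA^{-1}-\Gamma^T(I+\Pi)^{-1}\Gamma+A^{-1}\Gamma^T\Gamma A^{-1}.$$
The conjecture asserts that, in minimizing $\operatorname{tr}\Pi$ over $\Gamma$ and $\Pi=\operatorname{diag}(\pi_i)\succeq0$ subject to $J\succ0$, one may take $\Gamma$ with exactly one nonzero entry per column. Entrywise,
$$J_{jl}=\sum_i\frac{\Gamma_{ij}\Gamma_{il}}{1+\pi_i}\Big(\frac{\pi_i}{\lambda_j\lambda_l-1}-1\Big).$$

Suppose $\Gamma$ has the conjectured form and $J\succ0$. If column $j$ uses row $i$, then $J_{jj}>0$ forces $\pi_i>\lambda_j^2-1$. If columns $j\neq l$ both use row $i$, their principal $2\times2$ minor is a positive multiple of $\pi_i(1+\pi_i-\lambda_j^2\lambda_l^2)$, which forces $\pi_i>\lambda_j^2\lambda_l^2-1$.

If column 3 shares a row, then $\operatorname{tr}\Pi>143$. Otherwise columns 1 and 2 share the other row, and $\operatorname{tr}\Pi>80+15=95$.

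On the other hand, $\Pi=40I$ and $\Gamma=\begin{pmatrix}1&1&4\\0&-1&1\end{pmatrix}$ give
$$41J=\begin{pmatrix}4&-5&116/11\\-5&8&-159/13\\116/11&-159/13&85/3\end{pmatrix}.$$
The leading principal minors are $4$, $7$ and $6367/61347$. So $J\succ0$ with $\operatorname{tr}\Pi=80$, and the conjecture is false.
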